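\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hmargin=1in,vmargin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\nb}{\boldsymbol{\nu}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dvol}{\,\mathrm{dVol}}
\newcommand{\Hut}{H^1_{tan}(\Sigma;\mathbb{S}^2)}
\newcommand{\Ht}{H^1_{tan}(\Sigma)}
\newcommand{\Lt}{L^2_{tan}(\Sigma)}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Nematic shells in a frame adapted to the initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

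\begin{abstract}
We give short proofs of the three theorems of Segatti, Snarski and Veneroni on the Napoli--Vergori energy for nematic shells: i) the topological obstruction to $H^1$ director fields follows from one application of Stokes' Theorem; ii) on any genus one surface, a rotation of the initial datum turns the gradient flow into a scalar heat equation with Lipschitz nonlinearity, which gives a global solution without penalization or compactness arguments, and also its uniqueness; iii) the same scalar equation yields the finer results on the axisymmetric torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a nematic liquid crystal, elongated molecules tend to align with their neighbours. When a thin layer of this material covers a closed surface $\Sigma\subset\R^3$, one speaks of a \emph{nematic shell}, and the alignment is recorded by a unit tangent field $\n$, the \emph{director}. Napoli and Vergori \cite{NV} proposed an elastic energy which is sensitive to the way $\Sigma$ bends in space. With all elastic constants equal to one, it reads
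\begin{equation}\label{eq:W}
 W(\n):=\frac12\int_\Sigma |D\n|^2+|\B\n|^2\dvol,
\end{equation}
where $D$ is the covariant derivative and $\B$ the shape operator. The mathematical study of \eqref{eq:W} began with Segatti, Snarski and Veneroni \cite{SSV}, whose three theorems concern
\begin{itemize}
\item[(a)] the surfaces which carry a director of finite energy,
\item[(b)] the global solvability of the gradient flow of $W$ on those surfaces,
\item[(c)] equilibria, regularity and long-time behaviour on the axisymmetric torus.
\end{itemize}
Our main purpose is a simple proof of (b). We obtain (a) on the way, and (c) as an application. No result of \cite{SSV} is used. We rely only on the Gauss--Bonnet Theorem, the classification of surfaces, and textbook facts on Sobolev spaces and the Laplacian.

\medskip
\noindent\textbf{(a) The role of topology.}
Directors of class $H^1$ exist exactly when $\chi(\Sigma)=0$ (Theorem \ref{th:hairy}). The proof in \cite{SSV} minimizes the Dirichlet energy, lifts the minimizer locally by a theorem of Bethuel and Zheng \cite{BZ}, proves that it is smooth, and applies the Poincar\'e--Hopf Theorem. Canevari, Segatti and Veneroni \cite{CSV} prove a more general statement by means of the degree theory for VMO maps.

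We use instead the structure equation $\dd j(\n)=-K\dvol$ for the connection form $j(\n)$ of the frame $(\n,\nb\times\n)$. This identity is not new. For smooth fields its integration is a classical argument, cf.\ \cite{Chern}. In the Sobolev setting it expresses the vanishing of the vorticity studied by Ignat and Jerrard \cite{IJ}, in whose work Theorem \ref{th:hairy} is implicit. We derive it in a few lines by writing $K$ as a sum of Jacobians of Cartesian components, a device familiar from H\'elein's moving frames \cite{Helein}. In this way only unconstrained scalar functions have to be approximated.

\medskip
\noindent\textbf{(b) The flow on a general surface.}
The $L^2$-gradient flow of \eqref{eq:W} is
\begin{equation}\label{eq:flow}
 \partial_t\n-\Delta_g\n+\B^2\n=\big(|D\n|^2+|\B\n|^2\big)\n
 \quad\text{in }\Sigma\times(0,+\infty).
\end{equation}
It has a global weak solution for every initial director $\n_0$ of class $H^1$ (Theorem \ref{th:flow}). The only earlier proof known to us is that of \cite{SSV}, modelled on Chen's treatment of the harmonic map flow \cite{Chen}. It solves a Ginzburg--Landau relaxation by time discretization, passes to the limit twice, and recovers \eqref{eq:flow} from an equivalent equation in divergence form.

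Our observation is that $\n_0$ itself provides a frame in which the quadratic term disappears. We rotate $\n_0$ through the angle given by one orthogonal projection, and obtain a smooth field $\e$ with $\Div j(\e)=0$. If $\alpha$ denotes the angle from $\e$ to $\n$, then \eqref{eq:flow} becomes
\[
 \partial_t\alpha=\Delta\alpha+f(x,\alpha),
\]
with $f$ bounded and Lipschitz, and the contraction principle solves this for all times. By construction $\alpha$ is single-valued on $\Sigma$, so we need neither a lifting theorem nor a discussion of winding numbers. The solution turns out to be strong, to satisfy the energy equality, and to be unique among weak solutions; these properties are not proved in \cite{SSV} for general surfaces. The method is two-dimensional, as is Theorem \ref{th:flow}, and does not address the extension to hypersurfaces mentioned in a remark of \cite{SSV}.

The ingredients have a history. Frames with divergence-free connection form are the Coulomb frames of \cite{Helein}, and \cite{SSV} uses them locally. Angle functions were applied to the intrinsic energy of tori by Wiegmink \cite{Wiegmink}. In the study of Ginzburg--Landau vortices, Ignat and Jerrard \cite{IJ} and Canevari and Segatti \cite{CS} write the limit field as a rotation of a canonical harmonic field, and our $\e$ is such a field without vortices. Finally, the scalar equation appears in \cite{SSV} for the axisymmetric torus, where an explicit frame is available.

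\medskip
\noindent\textbf{(c) The axisymmetric torus.}
Here we keep the change of unknown and the comparison with equilibria from \cite{SSV}. Their Schauder fixed point construction of equilibria is replaced by a minimization among odd functions, and the flow is covered by the lemma already proved for (b).

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and Section \ref{sec:framework} states Theorems \ref{th:hairy} and \ref{th:flow}. In Section \ref{sec:alpha} we prove the former and construct the frame. The latter is proved in Section \ref{sec:flow}. Subsection \ref{ssec:unique}, on uniqueness, and Section \ref{sec:torus}, on the torus, are not needed for these two proofs.

\section{Differential Geometry Preliminaries}\label{sec:prelim}

As in \cite{SSV}, $\Sigma\subset\R^3$ is a smooth, compact, connected surface without boundary. It is oriented by a unit normal $\nb$. The shape operator is $\B=-\dd\nb$, the Gaussian curvature is $K=\det\B$, and $\Delta_g=\operatorname{tr}D^2$ is the rough Laplacian. We write $\Delta$ for the Laplace--Beltrami operator, $(\cdot,\cdot)$ for pointwise scalar products and $\|\cdot\|$ for the $L^2(\Sigma)$ norm. The metric identifies $1$-forms with tangent fields.

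A tangent field $\vb$ is also a map into $\R^3$, and its differential splits as
\begin{equation}\label{eq:gauss}
 \dd\vb=D\vb+(\B\vb,\cdot)\,\nb .
\end{equation}
The rotations of the tangent planes are denoted by
\[
 J\vb:=\nb\times\vb,\qquad R_s\vb:=\cos s\;\vb+\sin s\;J\vb .
\]
In $\dd(J\vb)=\dd\nb\times\vb+\nb\times D\vb$ the first term is normal and the second is tangent. Hence $D(J\vb)=JD\vb$.

If $p,q$ are scalar functions of class $H^1$ on a compact manifold, then
\begin{equation}\label{eq:jac}
 \dd(q\,\dd p)=\dd q\wedge\dd p\quad\text{in the sense of distributions.}
\end{equation}
Indeed, this holds for smooth functions, and both $q\,\dd p$ and $\dd q\wedge\dd p$ are continuous from $H^1\times H^1$ to $L^1$.

\section{Functional Framework}\label{sec:framework}

Let $\Lt$ be the space of square-integrable tangent fields, and let $\Ht$ consist of those with $|D\vb|\in L^2(\Sigma)$. By \eqref{eq:gauss}, these are the tangent fields whose Cartesian components lie in $H^1(\Sigma)$. Directors are the elements of
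\[
 \Hut:=\{\n\in\Ht:\ |\n|=1\text{ a.e.}\}.
\]

\begin{theorem}[{\cite[Theorem 1]{SSV}}]\label{th:hairy}
The set $\Hut$ is nonempty if and only if $\chi(\Sigma)=0$.
\end{theorem}

\begin{definition}
A \emph{global weak solution} of \eqref{eq:flow} is a field $\n\in L^\infty(0,+\infty;\Hut)$ with $\partial_t\n\in L^2(0,+\infty;\Lt)$ such that, for a.e.\ $t$ and all $\varphi\in\Ht$,
\begin{equation}\label{eq:weak}
 \int_\Sigma(\partial_t\n,\varphi)+(D\n,D\varphi)
 +\big(\B^2\n-|D\n|^2\n-|\B\n|^2\n,\varphi\big)\dvol=0 .
\end{equation}
\end{definition}

The first sentence of the next statement is \cite[Theorem 2]{SSV}.

\begin{theorem}\label{th:flow}
If $\chi(\Sigma)=0$ and $\n_0\in\Hut$, then \eqref{eq:flow} has a global weak solution with $\n(0)=\n_0$. This solution belongs to $H^2(\Sigma;\R^3)$ for a.e.\ $t$, satisfies \eqref{eq:flow} a.e., and obeys
\begin{equation}\label{eq:energy}
 \int_0^t\|\partial_t\n\|^2\,\dd\tau+W(\n(t))=W(\n_0)\qquad\text{for all }t\ge0 .
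\end{equation}
\end{theorem}

\section{Representation of directors via a global deviation}\label{sec:alpha}

\subsection{Formulas for the connection form}
For $\n\in\Hut$ define the square-integrable $1$-form
\[
 j(\n):=(\dd\n,J\n).
\]
Since $(\dd\n,\n)=0$ and $D$ commutes with $J$,
\begin{equation}\label{eq:Dn}
 D\n=j(\n)\,J\n,\qquad D(J\n)=-j(\n)\,\n .
\end{equation}
If $\alpha\in H^1(\Sigma)$, the chain and product rules give $R_\alpha\n\in\Hut$ and $D(R_\alpha\n)=\dd\alpha\,JR_\alpha\n+R_\alpha D\n$, that is,
\begin{equation}\label{eq:gauge}
 j(R_\alpha\n)=j(\n)+\dd\alpha .
\end{equation}

\begin{lemma}\label{lem:curl}
Every $\n\in\Hut$ satisfies $\dd j(\n)=-K\dvol$ in the sense of distributions.
\end{lemma}

\begin{proof}
Applying \eqref{eq:jac} to the Cartesian components, we find
\[
 \dd j(\n)=\sum_{k=1}^3\dd(J\n)^k\wedge\dd\n^k .
\]
At each point, this sum may be evaluated in any orthonormal basis of $\R^3$, and we choose $(\n,J\n,\nb)$. The first two terms vanish, because $(\dd\n,\n)=0$ and $(\dd(J\n),J\n)=0$. By \eqref{eq:gauss}, the third is $(\B J\n,\cdot)\wedge(\B\n,\cdot)$. Its value on the positive orthonormal basis $(\n,J\n)$ is $-\det\B$.
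\end{proof}

\subsection{Proof of Theorem \ref{th:hairy}}
If $\n\in\Hut$, test Lemma \ref{lem:curl} with the constant function $1$. By the Gauss--Bonnet Theorem,
\[
 2\pi\chi(\Sigma)=\int_\Sigma K\dvol=0 .
\]
Conversely, if $\chi(\Sigma)=0$ then $\Sigma$ is diffeomorphic to $\R^2/\Z^2$, and we may normalize a coordinate vector field. \qed

\subsection{The frame adapted to a director}

\begin{lemma}\label{lem:frame}
Every $\n_0\in\Hut$ can be written as $\n_0=R_{\alpha_0}\e$, where $\alpha_0\in H^1(\Sigma)$ and $\e$ is a smooth unit tangent field with $\Div j(\e)=0$.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, $\{\dd\psi:\psi\in H^1(\Sigma)\}$ is closed in $L^2$. Let $\dd\alpha_0$ be the orthogonal projection of $j(\n_0)$ onto this space, and set $\e:=R_{-\alpha_0}\n_0$. By \eqref{eq:gauge}, the form $a:=j(\e)=j(\n_0)-\dd\alpha_0$ is orthogonal to every $\dd\psi$, which means that $\Div a=-\dd^*a=0$.

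By Lemma \ref{lem:curl}, $(\dd\dd^*+\dd^*\dd)a=-\dd^*(K\dvol)$ is smooth, so $a$ is smooth by elliptic regularity. The identity $\dd\e=a\,J\e+(\B\e,\cdot)\,\nb$ now expresses $\dd\e$ linearly in $\e$, with smooth coefficients. Thus $\e\in H^k$ implies $\e\in H^{k+1}$, and $\e$ is smooth.
\end{proof}

\section{Gradient flow of the energy}\label{sec:flow}

\subsection{A scalar equation}
We first recall the linear theory. Given $u_0\in H^1(\Sigma)$ and $F\in L^2(0,T;L^2(\Sigma))$, the function $v(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}F(\tau)\,\dd\tau$ solves $\partial_tv=\Delta v+F$ a.e.\ and satisfies
\begin{gather}
 v\in C([0,T];H^1)\cap H^1(0,T;L^2)\cap L^2(0,T;H^2),\label{eq:reg}\\
 \int_0^t\|\partial_tv\|^2\,\dd\tau+\frac12\|\dd v(t)\|^2
 =\frac12\|\dd u_0\|^2+\int_0^t\!\!\int_\Sigma F\,\partial_tv\dvol\,\dd\tau .\label{eq:lin}
\end{gather}
To see this, expand in eigenfunctions of $-\Delta$, multiply the equation $\dot v_k+\lambda_kv_k=F_k$ for the $k$-th coefficient by $\dot v_k$, integrate in time and sum. The $H^2$ bound follows from $\Delta v=\partial_tv-F$.

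Now let $V=V(x,s)$ be smooth on $\Sigma\times\R$ and $\pi$-periodic in $s$. Set $f:=-\partial_sV$, and fix $L>0$ with $|\partial_sf|\le L$. We abbreviate $f(x,u(x))$ by $f(u)$, likewise for $V$, and put
\[
 E(u):=\int_\Sigma\frac12|\dd u|^2+V(u)\dvol .
\]

\begin{lemma}\label{lem:scalar}
For every $u_0\in H^1(\Sigma)$ there is a unique $u\in C([0,+\infty);L^2(\Sigma))$ such that
\begin{equation}\label{eq:mild}
 u(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}f(u(\tau))\,\dd\tau .
\end{equation}
It has the regularity \eqref{eq:reg} for all $T$, solves $\partial_tu=\Delta u+f(u)$ a.e., and satisfies
\begin{equation}\label{eq:scalarenergy}
 \int_0^t\|\partial_tu\|^2\,\dd\tau+E(u(t))=E(u_0)\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Call $\Phi u$ the right-hand side of \eqref{eq:mild}. Since $e^{t\Delta}$ does not increase the $L^2$ norm,
\[
 \|\Phi u(t)-\Phi w(t)\|\le L\int_0^t\|u(\tau)-w(\tau)\|\,\dd\tau .
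\]
So, for every $T$, the map $\Phi$ is a $\frac12$-contraction of $C([0,T];L^2)$ with the norm $\sup_te^{-2Lt}\|u(t)\|$. This proves existence and uniqueness. The rest follows from \eqref{eq:reg} and \eqref{eq:lin} with the bounded function $F=f(u)$, because $f(u)\,\partial_tu=-\partial_t[V(u)]$.
\end{proof}

\subsection{Proof of Theorem \ref{th:flow}}
Write $\n_0=R_{\alpha_0}\e$ as in Lemma \ref{lem:frame}, let $a:=j(\e)$, and choose
\[
 V(x,s):=\tfrac12|\B R_s\e(x)|^2,\qquad\text{so that}\qquad
 f(x,s)=-(\B^2R_s\e,JR_s\e)(x).
\]
Let $\alpha$ be the solution given by Lemma \ref{lem:scalar} with datum $\alpha_0$, and define
\[
 \n:=R_\alpha\e .
\]
Then $\n(0)=\n_0$, $\n(t)\in\Hut$ and $j(\n)=\dd\alpha+a$. For a.e.\ $t$ we have $\alpha(t)\in H^2\subset W^{1,4}$, hence $\n(t)\in H^2$ and $|D\n(t)|^2\in L^2$. Using \eqref{eq:Dn} and $\Div a=0$, we compute
\begin{align*}
 \partial_t\n&=\partial_t\alpha\;J\n,\\
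 \Delta_g\n&=\Div j(\n)\;J\n-|j(\n)|^2\n=\Delta\alpha\;J\n-|D\n|^2\n,\\
 \B^2\n&=(\B^2\n,J\n)\,J\n+(\B^2\n,\n)\,\n=-f(\alpha)\,J\n+|\B\n|^2\n .
\end{align*}
Therefore
\[
 \partial_t\n-\Delta_g\n+\B^2\n-\big(|D\n|^2+|\B\n|^2\big)\n
 =\big(\partial_t\alpha-\Delta\alpha-f(\alpha)\big)J\n=0 .
\]
For a.e.\ $t$ all the terms are in $L^2(\Sigma)$, so an integration by parts gives \eqref{eq:weak} for every $\varphi\in\Ht$.

Finally, $|\partial_t\n|=|\partial_t\alpha|$, and $W(\n)=E(\alpha)+\frac12\|a\|^2$ because $a$ is orthogonal to $\dd\alpha$. Thus \eqref{eq:scalarenergy} becomes \eqref{eq:energy}, which contains the two global bounds required of a weak solution. \qed

\subsection{Uniqueness}\label{ssec:unique}

\begin{proposition}
The field $\n$ constructed above is the only global weak solution with datum $\n_0$.
\end{proposition}

\begin{proof}
Let $\m$ be a global weak solution with $\m(0)=\n_0$, and set $\beta(t):=\alpha_0+\int_0^t(\partial_t\m,J\m)\,\dd\tau$. For a.e.\ $x$, the curve $t\mapsto\m(x,t)$ is locally absolutely continuous and $\partial_t\m=\partial_t\beta\,J\m$. Hence $\m=R_\beta\e$.

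The components of $\m$ belong to $H^1(\Sigma\times(0,T))$. In local coordinates, \eqref{eq:jac} on space-time gives
\[
 \partial_t(\partial_k\m,J\m)-\partial_k(\partial_t\m,J\m)
 =(\partial_tJ\m,\partial_k\m)-(\partial_kJ\m,\partial_t\m).
\]
The right-hand side vanishes, since $\partial_tJ\m$ is parallel to $\m$ and $\partial_t\m$ is parallel to $J\m$. So $\partial_t(j(\m)-\dd\beta)=0$. As $\m$ is continuous in $L^2$ and bounded in $H^1$, the form $j(\m)-\dd\beta$ is continuous in time with values in distributions. It therefore keeps its initial value $a$.

Taking $\varphi=\psi J\m$ in \eqref{eq:weak}, with $\psi$ smooth, we obtain
\[
 \int_\Sigma\psi\,\partial_t\beta+(\dd\beta,\dd\psi)-f(\beta)\psi\dvol=0 .
\]
When $\psi$ ranges over the eigenfunctions of $\Delta$, this says that $\beta$ solves \eqref{eq:mild} with datum $\alpha_0$. Hence $\beta=\alpha$.
\end{proof}

\section{Equilibria and gradient flow on a torus}\label{sec:torus}

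Let $\T$ be the torus of revolution with radii $0<r<R$, with the angles $(\theta,\phi)\in Q:=[0,2\pi]^2$ as coordinates. Its metric is $r^2\dd\theta^2+(R+r\cos\theta)^2\dd\phi^2$, and its principal curvatures are $c_1=1/r$ and $c_2=\cos\theta/(R+r\cos\theta)$. Put $\eta:=(c_1^2-c_2^2)/2$. The equation studied in \cite{SSV}, for the angle between the director and the meridians, is
\begin{equation}\label{eq:torus}
 \partial_t\alpha=\Delta\alpha+\eta\sin(2\alpha),
\end{equation}
once the elastic constant is absorbed in the time variable.

For $h=(h_\theta,h_\phi)\in\Z^2$ and $b:=R/r$, consider as in \cite{SSV}
\[
 \psi_h(\theta,\phi):=h_\theta\sqrt{b^2-1}\int_0^\theta\frac{\dd s}{b+\cos s}+h_\phi\,\phi .
\]
This function is odd, and increases by $2\pi h_\theta$ and $2\pi h_\phi$ over the two periods. It is harmonic, because $(b+\cos\theta)\partial_\theta\psi_h$ and $\partial_\phi\psi_h$ are constant. The $H^1$ angles with winding numbers $h$ form the space $\mathscr A_h:=\psi_h+H^1(\T)$. In terms of $u:=\alpha-\psi_h$, \eqref{eq:torus} is the equation of Lemma \ref{lem:scalar} with
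\[
 V(x,s)=\tfrac12\eta\cos(2s+2\psi_h),\qquad f(x,s)=\eta\sin(2s+2\psi_h).
\]
We call $\alpha$ a \emph{mild solution} if $u$ satisfies \eqref{eq:mild}. As in the proof given in \cite{SSV}, higher regularity of the datum is measured in the periodic spaces $H^k(\T)$.

\begin{theorem}[{\cite[Theorem 3]{SSV}}]\label{th:torus}
Let $h\in\Z^2$ and $\alpha_0\in\mathscr A_h$.
\begin{itemize}
\item[(0)] Equation \eqref{eq:torus} has a smooth stationary solution in $\mathscr A_h$ which is odd under $(\theta,\phi)\mapsto(-\theta,-\phi)$.
\item[(i)] There is a unique mild solution $\alpha$ with datum $\alpha_0$, and $\alpha\in C([0,+\infty);\mathscr A_h)$.
\item[(ii)] If $\alpha_0-\psi_h\in H^{2m}(\T)$, then $\alpha\in C^k([0,T];H^{2m-2k}(Q))$ for $0\le k\le m$ and all $T$. In particular, smooth data give smooth solutions.
\item[(iii)] $\alpha\in L^\infty(0,+\infty;H^1(Q))$ and $\partial_t\alpha\in L^2(0,+\infty;L^2(Q))$.
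\item[(iv)] The set of $L^2$ limit points of $\alpha(t)$ as $t\to+\infty$ is nonempty and consists of stationary solutions in $\mathscr A_h$.
\end{itemize}
\end{theorem}

\begin{proof}
The map $u\mapsto f(u)$ preserves bounded sets of $H^1(\T)$, by the chain rule. For $k\ge2$ it is a smooth map of the Banach algebra $H^k(\T)$ into itself, being given by an everywhere convergent power series. In particular, by elliptic regularity, every $H^1$ solution of $\Delta u+f(u)=0$ is smooth.

\smallskip
\emph{Step (0).} The reflection $(\theta,\phi)\mapsto(-\theta,-\phi)$ is an isometry of $\T$, so odd functions have zero mean. By the theorems of Poincar\'e and Rellich, $E$ has a minimizer $u_*$ among the odd functions of $H^1(\T)$. The distribution $\Delta u_*+f(u_*)$ vanishes on odd test functions by minimality, and on even ones because it is odd. Thus $u_*+\psi_h$ is the required solution.

\smallskip
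\emph{Step (i).} This is Lemma \ref{lem:scalar}.

\smallskip
\emph{Step (ii).} Suppose that $u\in C([0,T];H^k)$ with $1\le k<2m$. Then $f(u)\in L^2(0,T;H^k)$, and \eqref{eq:reg} applied to $(1-\Delta)^{k/2}u$ gives $u\in C([0,T];H^{k+1})$. By induction, $u\in C([0,T];H^{2m})$. Next, if $u\in C^k([0,T];H^{2m-2k})$ with $k<m$, then $\partial_tu=\Delta u+f(u)$ lies in $C^k([0,T];H^{2m-2k-2})$. A second induction proves the claim.

\smallskip
\emph{Step (iii).} In view of \eqref{eq:scalarenergy}, only $\|u(t)\|$ remains to be bounded. Choose $t_0$ with $u(t_0)\in H^2\subset L^\infty$, and an integer $N$ with $|u(t_0)-u_*|\le N\pi$. Since $u_*+N\pi$ is stationary, $w:=(u-u_*-N\pi)^+$ satisfies $\frac{\dd}{\dd t}\|w\|^2\le2L\|w\|^2$ and $w(t_0)=0$. Hence $u\le u_*+N\pi$ for $t\ge t_0$. In the same way, $u\ge u_*-N\pi$.

\smallskip
\emph{Step (iv).} By (iii) and Rellich's Theorem, limit points exist and belong to $\mathscr A_h$. Let $u(t_k)\to u_\infty$ in $L^2$, with $t_k\to+\infty$. Then
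\[
 \sup_{0\le\tau\le1}\|u(t_k+\tau)-u(t_k)\|\le\|\partial_tu\|_{L^2(t_k,+\infty;L^2)}\to0 .
\]
Test the equation with a smooth function $\psi$ on $\T$ and integrate over $(t_k,t_k+1)$. In the limit, $\int_\T u_\infty\Delta\psi+f(u_\infty)\psi\dvol=0$, so $u_\infty+\psi_h$ is stationary.
\end{proof}

\end{document}
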